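\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\newcommand{\PP}{\mathbf P}
\newcommand{\OO}{\mathscr O}
\newcommand{\cE}{\mathscr E}
\newcommand{\cV}{\mathscr V}
\newcommand{\cN}{\mathscr N}
\newcommand{\cQ}{\mathscr Q}
\newcommand{\cR}{\mathscr R}
\newcommand{\lra}{\longrightarrow}

\title{On the bicanonical morphism of canonical covers of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the bicanonical morphism $\varphi_2$ of a canonical cover $X\to W$ of a surface of minimal degree, with no assumption on the degree or on the Galois group. We determine the degree of $\varphi_2$ for all such covers. We also decide when $\varphi_2$ is an embedding and when this embedding is projectively normal, except for the irregular covers of planes and cones, which have degree at least $5$ and bounded invariants. In this range a birational $\varphi_2$ is a projectively normal embedding, with two kinds of exceptions. For triple and quadruple covers of cones it is not an embedding. For certain sextuple covers of the smooth quadric it is an embedding that is not projectively normal.
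\end{abstract}

\maketitle

\section*{Introduction}

Surfaces of general type whose canonical morphism is a finite cover of a surface of minimal degree are the two--dimensional counterpart of hyperelliptic curves. They include the surfaces on the Noether line, and they are the exceptions in the theorem of Ciliberto and Green on the generators of the canonical ring (see \cite{Ci}, \cite{Gr}). Covers of degree $2$ and $3$ were described by Horikawa and Konno (\cite{Ho}, \cite{Kon}), and Galois covers of degree $4$ by Gallego and Purnaprajna (\cite{GPsing}, \cite{GPsmooth}). Recently Doroth\'ee and Gallego \cite{DG} classified the abelian covers of degree at most $8$ of smooth surfaces of minimal degree. There is no classification in general, and covers of degree $6$ and $8$ exist with unbounded geometric genus (see \cite{Be}).

\medskip

In \cite{GP} Gallego and Purnaprajna used their list of quadruple Galois covers to describe the bicanonical morphism of each type. It can be a projectively normal embedding, birational but not an embedding, of degree $2$, or of degree $4$. They conjectured that this diversity is peculiar to covers of degree $4$. In this article we drop both the Galois hypothesis and the hypothesis on the degree.

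\begin{theorem}\label{main}
Let $\varphi:X\to W$ be a canonical cover of degree $n$ of a surface of minimal degree, and let $\varphi_2$ be the bicanonical morphism of $X$.
\begin{enumerate}
\item[A)] If $X$ is a product of two curves of genus $2$, then $\varphi_2$ has degree $4$. Otherwise $\varphi_2$ has degree $2$ if $n=2$, if $X$ has a genus $2$ fibration, or if $X$ is birational to the symmetric square of a curve of genus $3$. In all other cases $\varphi_2$ is birational.
\item[B)] Suppose that $n\geq3$ and that $X$ has a genus $2$ fibration. Then $W$ is a smooth scroll and $n=4$; or $W$ is the smooth quadric and $(n,q(X))=(6,2)$ or $(8,3)$; or $W$ is a plane and $n=6$ or $10$.
\item[C)] Suppose that $\varphi_2$ is birational. If $W$ is a plane or a cone, suppose also that $X$ is regular, which is automatic if $n\leq4$.
\begin{enumerate}
\item[1)] If $W$ is a cone and $n\leq4$, then $\varphi_2$ is not an embedding, and $(n,\deg W)$ is $(3,2)$, $(3,3)$ or $(4,2)$.
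\item[2)] If $W$ is the smooth quadric, $n=6$, $q(X)=2$ and $X$ has maximal Albanese dimension, then $\varphi_2$ is an embedding that is not projectively normal.
\item[3)] In all other cases $\varphi_2$ embeds $X$ as a projectively normal variety.
\end{enumerate}
\end{enumerate}
Case C2) occurs, and so do both cases of B) over the quadric with $n>4$.
\end{theorem}

For quadruple Galois covers this gives the four behaviors of \cite[Theorem 0.1]{GP}, and it now applies to all quadruple covers. By A), all four occur in the same degree only for $n=4$, as predicted in \cite{GP}. Other degrees do not behave uniformly, however. The morphism $\varphi_2$ can fail to be birational in degrees $6$ and $8$, and in degree $6$ there is a fifth behavior, C2), that no quadruple cover has.

Together with the theorem of Ciliberto and Green, Theorem~\ref{main} gives an analogue of Noether's theorem for all regular surfaces with a free canonical system.

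\begin{cor}\label{regular}
Let $X$ be a regular surface with canonical singularities such that $K_X$ is ample and base--point--free. Then $2K_X$ is normally generated unless the canonical morphism is a double cover of a surface of minimal degree, or a triple or quadruple cover of a cone over a rational normal curve. In these cases $2K_X$ is not very ample.
\end{cor}

Some parts of Theorem~\ref{main} have precedents. Birationality of $\varphi_2$ in the absence of a genus $2$ fibration is known for $K_X^2\geq10$ by Reider \cite{Re}, and for irregular surfaces by Catanese, Ciliberto and Mendes Lopes \cite{CCM}; we use the latter result. Normal generation for regular covers of the plane is contained in \cite[Theorem 2.1]{tams}. The idea of reading multiplication maps on $X$ from the algebra $\varphi_*\OO_X$ comes from \cite{tams} and \cite{GP}, and the splitting in Lemma~\ref{split} is found in \cite[Theorem 1.4]{DG}. The main new points are B) and C). For a general cover we cannot assume that $\varphi_*\OO_X$ is a sum of line bundles, and no list of cases is available. We use instead the quadratic form given by duality and the positivity of direct images.

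\medskip

Section~\ref{smooth} treats the Veronese surface and smooth scrolls, for any irregularity. Section~\ref{cones} treats planes and cones. In Section~\ref{degree} we study genus $2$ fibrations and finish the proofs.

Part C) does not cover irregular covers of planes and cones, and we do not decide when $\varphi_2$ is an embedding or is projectively normal for them. Remark~\ref{left} shows that they have $p_g\leq21$ and that C) is false for some of them.

\section{Preliminaries and notation}

We work over $\mathbf C$.

\begin{nota}
A \emph{canonical cover} is the canonical morphism $\varphi:X\to W\subset\PP^{p_g-1}$ of a projective surface $X$ with canonical singularities, where $K=K_X$ is ample and base--point--free and the image $W$ has degree $d=p_g-2$. Thus $W$ is a plane, the Veronese surface, a smooth rational normal scroll, or a cone over a rational normal curve of degree $d\geq2$.

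We write $n\geq2$ for the degree of $\varphi$, $H$ for the hyperplane class of $W$, $q=h^1(\OO_X)$ and $R_j=H^0(jK)$. The minimal resolution of $X$ is $\widetilde X$. A \emph{genus $2$ fibration} of $X$ is a morphism from $\widetilde X$ onto a smooth curve with connected fibers of genus $2$. If there is one, $\varphi_2$ factors through the hyperelliptic involution of the fibers, so it has even degree.
\end{nota}

Besides Kawamata--Viehweg vanishing and the inequality $K^2\leq9\chi(\OO_X)$, we use the following results. They apply to $X$ through the crepant morphism $\widetilde X\to X$.

\begin{enumerate}
\item[(F1)] Let $p:S\to B$ be a relatively minimal fibration with fibers of genus $g\geq2$ over a curve of genus $\gamma$. Then $R^1p_*\omega_S=\omega_B$, the line bundle $\omega_{S/B}$ is nef, and $\chi(\OO_S)=(g-1)(\gamma-1)+\deg p_*\omega_{S/B}$ (see \cite{Be2}). The bundle $p_*\omega_{S/B}$ is nef \cite{Fu}. If it has degree $0$ it is unitary flat, hence polystable (see \cite{CD}), and this happens if $\omega_{S/B}^2=0$ \cite{Xi2}. If $L$ is base--point--free of positive degree on the fibers, then $p_*(\omega_{S/B}\otimes L)$ is nef: apply \cite{Fu} to the double cover branched along a general member of $|2L|$.
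\item[(F2)] If $E$ and $E'$ are semistable bundles on a curve of genus $\gamma$, of slopes $\geq2\gamma$ and $>2\gamma$, then $H^0(E)\otimes H^0(E')\to H^0(E\otimes E')$ is surjective \cite{Bu}.
\item[(F3)] If a minimal surface of general type has maximal Albanese dimension and $K^2=4\chi$, then its canonical model is a double cover of an abelian surface \cite[Theorem 1.1]{BPS}.
\item[(F4)] An irregular minimal surface of general type with $p_g\geq3$, non--birational bicanonical map and no pencil of curves of genus $2$ is the symmetric square of a curve of genus $3$. The bicanonical map of such a square has degree $2$ \cite{CCM}. If $K^2\geq2$, a pencil of curves of genus $2$ has no base points \cite[Proposition 4.1]{Xi1}.
\item[(F5)] A minimal surface of general type with $p_g=q=4$ is a product of two curves of genus $2$ \cite{Be2}.
\end{enumerate}

\begin{lemma}\label{split}
Over the smooth locus of $W$ there is a splitting
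\[
\varphi_*\OO_X=\OO_W\oplus F\oplus\omega_W(-H),
\]
where $F$ is locally free of rank $n-2$ and $H^0(F(H))=0$. Multiplication followed by projection onto the last summand is a perfect symmetric pairing
$\langle\ ,\ \rangle:F\otimes F\to\omega_W(-H)$.
\end{lemma}

\begin{proof}
Over the smooth locus $\varphi$ is flat. Since $K=\varphi^*H$, duality gives a map $\tau:\varphi_*\OO_X\to\omega_W(-H)$ such that the pairing $(s,t)\mapsto\tau(st)$ is perfect. We have $\tau(1)=0$, because $\omega_W(-H)$ has no sections. The dual of the normalized trace $\varphi_*\OO_X\to\OO_W$ is a map $\omega_W(-H)\to\varphi_*\OO_X$ that splits $\tau$. The pairing is therefore perfect on $\OO_W\oplus\omega_W(-H)$, and we take $F$ to be the orthogonal complement. Finally $H^0(F(H))=0$ because $H^0(K)=H^0(H)$.
\end{proof}

Since $\omega_W(H)$ has no sections, we get from Riemann--Roch
\begin{equation}\label{R2}
R_2=H^0(2H)\oplus H^0(F(2H)),\qquad h^0(F(2H))=(n-2)d-q.
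\end{equation}
In particular, if $n=2$ then $\varphi_2$ is $\varphi$ followed by a Veronese embedding.

\begin{lemma}\label{criterion}
The bundle $2K$ is normally generated if and only if $R_2^2=R_4$. Suppose that
\begin{equation}\label{I}
H^0(2H)\cdot H^0(F(2H))=H^0(F(4H)).
\end{equation}
Then $R_2^2=R_4$ if and only if the products $\langle s,t\rangle$ with $s,t\in H^0(F(2H))$ span $H^0(\omega_W(3H))$.
\end{lemma}

\begin{proof}
By vanishing and \cite[Theorem 2]{Mum}, $R_1R_j=R_{j+1}$ for $j\geq4$. Hence $R_2R_j=R_{j+2}$ for $j\geq4$, which gives the first claim. Since $W$ is projectively normal, \eqref{I} implies that $R_2^2$ contains $H^0(4H)\oplus H^0(F(4H))$. The quotient of $R_4$ by this subspace is $H^0(\omega_W(3H))$.
\end{proof}

\section{Normal generation of the bicanonical bundle when $W$ is smooth}\label{smooth}

The plane is treated with the cones in the next section. We begin with the easier of the two remaining cases.

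\begin{theorem}\label{veronese}
If $W$ is the Veronese surface and $n\geq3$, then $2K$ is normally generated.
\end{theorem}

\begin{proof}
Here $W=\PP^2$, $H=\OO(2)$ and $F^*\cong F(5)$. We have $H^1(F(3))\subset H^1(K+\varphi^*\OO(1))=0$ and $H^2(F(2))\cong H^0(F)^*=0$. So $U=F(4)$ is $0$--regular, and \eqref{I} holds.

The kernel $M_U$ of $H^0(U)\otimes\OO\to U$ is $1$--regular. Then so is $M_U\otimes U$, by \cite[Proposition 1.8.9]{La}. Hence $H^0(U)\otimes H^0(U)\to H^0(U\otimes U)$ is surjective. The pairing $U\otimes U\to\OO(3)$ is a twist of the trace $\mathscr End(U)\to\OO$, so it splits. Now Lemma~\ref{criterion} applies.
\end{proof}

\begin{nota}\label{scroll}
For the rest of the section $W=\PP(\OO(a)\oplus\OO(b))$, with $1\leq a\leq b$ and $d=a+b$. Let $f$ be the class of a ruling and $\Gamma=\varphi^*f$. Choose $u\in H^0(H-af)$ and $v\in H^0(H-bf)$ without common zeros. Let
\[
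X\overset{p}\lra B\overset{\pi}\lra\PP^1
\]
be the Stein factorization of $X\to W\to\PP^1$. Put $k=\deg\pi$ and $A=\pi^*\OO(1)$. Let $\gamma$ be the genus of $B$ and $g\geq2$ the genus of the fibers of $p$, so that $n=k(2g-2)$.

Put $\cE_j=p_*\OO_X(jK)$. The sections $u,v$ are independent on every fiber of $p$, so they define a subbundle $\cV=A^a\oplus A^b\subset\cE_1$. The quotient $\cN=\cE_1/\cV$ has rank $g-2$.
\end{nota}

\begin{lemma}\label{numerical}
We have $h^0(A^b)=b+1$, $\gamma\geq b(k-1)$ and $ak\geq2\gamma-2$. Every quotient bundle of $\cE_1$ has slope $\geq2\gamma-2$, and every quotient bundle of $\cE_2$ has slope $\geq2\gamma-2+ak$.
\end{lemma}

\begin{proof}
The first equality holds because $H^0(\cV)\subset H^0(K)=H^0(H)$. The next inequality follows from it by Riemann--Roch. Intersecting the nef class $K-p^*K_B$ with the divisor $\{v=0\}$ gives $(2g-2)(ak-2\gamma+2)\geq0$. The slope bounds are (F1), applied for $\cE_2$ with $L=K-a\Gamma$.
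\end{proof}

The quadric has two rulings, and we need to choose the right one.

\begin{lemma}\label{product}
Let $a=b=1$. If $k\geq2$ for both rulings, then $X$ is a product of two curves of genus $2$.
\end{lemma}

\begin{proof}
The two Stein factorizations give a finite morphism $\psi:X\to B\times B'$, and both curves have positive genus by Lemma~\ref{numerical}. Every member of $|K|$ is the pullback of a divisor on $B\times B'$. Applying this to the pullback of a nonzero $2$--form on $B\times B'$, we see that the ramification divisor of $\psi$ is a pullback.

Along a curve with ramification index $e$, this says that $e$ divides $e-1$. So $\psi$ is \'etale, by purity of the branch locus. Then both genera are at least $2$, and their product is at most $p_g=4$. Thus both equal $2$, $q\geq4$, and $\deg\psi=\chi(\OO_X)=5-q\leq1$.
\end{proof}

\emph{From now on we assume that $X$ is not such a product. If $a=b=1$, we choose $f$ so that the other ruling $H-f$ has $k=1$.} Then
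\begin{equation}\label{vanish}
H^1(2K-\Gamma)=0.
\end{equation}
Indeed, if $b\geq2$ then $K-\Gamma$ is nef and big. If $b=1$ then $K-\Gamma$ is a fiber of a morphism $p':X\to\PP^1$ with connected fibers. In that case \eqref{vanish} follows from the Leray spectral sequence, since $R^1p'_*\omega_X=\OO(-2)$ and the summands of $p'_*\omega_X$ have degree $\geq-2$.

\begin{lemma}\label{reduction}
Let $(w,c)$ denote either $(u,a)$ or $(v,b)$, and consider the contraction
\[
\mu_c:H^0(\cN\otimes A^c)\otimes H^0(\cN^*\otimes\omega_B\otimes A^d)\lra H^0(\omega_B\otimes A^{c+d}).
\]
\begin{enumerate}
\item[1)] $R_4=u\,H^0(3K+a\Gamma)+v\,H^0(3K+b\Gamma)$.
\item[2)] The codimension of $H^0(2H)\cdot R_2$ in $R_4$ is at most $h^0(\omega_B\otimes A^{a+d})+h^0(\omega_B\otimes A^{b+d})$.
\item[3)] The bundle $\cN^*\otimes\omega_B\otimes A^d$ is a quotient of $\cE_2$.
\item[4)] If $\mu_c$ is surjective, then $w\,H^0(3K+c\Gamma)\subset R_2^2$.
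\end{enumerate}
\end{lemma}

\begin{proof}
We use three twists of the Koszul sequence of $u$ and $v$,
\[
0\lra\OO_X(d\Gamma-K)\lra p^*\cV\lra\OO_X(K)\lra0.
\]
The twist by $3K$ gives 1), because $H^1(2K+d\Gamma)=0$.

The twist by $2K+c\Gamma$ gives a connecting map
\[
\partial_c:H^0(3K+c\Gamma)\lra H^1(K+(c+d)\Gamma)=H^0(\omega_B\otimes A^{c+d}),
\]
where the equality holds by Lemma~\ref{numerical} and (F1). Its kernel is
\[
u\,H^0(2K+(a+c)\Gamma)+v\,H^0(2K+(b+c)\Gamma).
\]
By \eqref{vanish}, $\pi_*\cE_2$ is globally generated. So $H^0(2K+j\Gamma)=H^0(\OO_{\PP^1}(j))\cdot R_2$ for $j\geq0$, and therefore
\begin{equation}\label{ker}
w\cdot\ker\partial_c\subset H^0(2H)\cdot R_2 .
\end{equation}
Together with 1), this proves 2).

The twist by $K$ pushes forward to an exact sequence
\[
\cV\otimes\cE_1\lra\cE_2\overset{\partial}\lra R^1p_*\OO_X\otimes A^d\lra\cV\otimes\omega_B .
\]
Relative duality gives $R^1p_*\OO_X=\cE_1^*\otimes\omega_B$, and $\cV=\cV^*\otimes A^d$. Under these identifications the last map is a twist of the transpose of $\cV\subset\cE_1$. So the image of $\partial$ is $\cN^*\otimes\omega_B\otimes A^d$, which proves 3).

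By Lemma~\ref{numerical}, $H^1(\cV\otimes\cE_1)=0$ and $H^1(\cV\otimes A^c)=0$. Hence the maps
\[
R_2\lra H^0(\cN^*\otimes\omega_B\otimes A^d),\qquad H^0(K+c\Gamma)\lra H^0(\cN\otimes A^c)
\]
are surjective. Connecting maps commute with multiplication by sections, so $\partial_c(st)=\pm\mu_c(s\otimes\partial t)$ for $s\in H^0(K+c\Gamma)$ and $t\in R_2$. If $\mu_c$ is surjective, then
\[
H^0(3K+c\Gamma)=H^0(K+c\Gamma)\cdot R_2+\ker\partial_c .
\]
Since $w\,H^0(K+c\Gamma)\subset R_2$, this and \eqref{ker} prove 4).
\end{proof}

\begin{theorem}\label{scrolls}
With the above choice of ruling, suppose that $g\geq3$. Then $2K$ is normally generated, unless $W$ is the quadric, $n=6$, $q=2$ and $X$ has maximal Albanese dimension.
\end{theorem}

\begin{proof}
By Lemma~\ref{reduction}, $R_2^2=R_4$ whenever $\mu_a$ and $\mu_b$ are surjective.

\smallskip
\noindent\emph{Step 1: the case $k\geq2$.} Let $\cQ$ be the last quotient of the Harder--Narasimhan filtration of $\cN$. By Lemma~\ref{numerical}, $H^0(\cN\otimes A^c)\to H^0(\cQ\otimes A^c)$ is surjective. Consider the semistable bundles
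\[
E=\cQ\otimes A^c,\qquad E'=\cQ^*\otimes\omega_B\otimes A^d\subset\cN^*\otimes\omega_B\otimes A^d .
\]
Both have slope $\geq2\gamma-2+ak\geq2\gamma$. For $E'$ this follows from Lemma~\ref{reduction}, 3), since $E'$ is the subbundle of maximal slope. If one of the two slopes exceeds $2\gamma$, then $\mu_c$ is surjective, by (F2) and because the trace $\cQ\otimes\cQ^*\to\OO_B$ splits.

Suppose that both slopes equal $2\gamma$. Then $ak=2$, so $\gamma\leq2$, and adding the slopes gives $(c+d)k=2\gamma+2$. This forces $a=b=1$ and $k=\gamma=2$, so $A=\omega_B$. Then $K-p^*K_B=K-\Gamma$ has square $0$. By (F1), $\chi(\OO_X)=g-1$ and $\cE_1\otimes\omega_B^{-1}$ is polystable of degree $0$. Hence $\cV=\omega_B^{\oplus2}$ is a direct summand of $\cE_1$, and $q=\gamma+h^1(\cE_1)\geq4$. So $g-1=5-q\leq1$, against the hypothesis.

\smallskip
\noindent\emph{Step 2: the case $k=1$.} Now $B=\PP^1$, and $\cN$ is the direct image of $F(H)$. It has no sections, its summands have degree $\geq-2$, and $h^1(\cN)=h^1(K)=q$. Thus
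\[
\cN=\OO(-1)^{\oplus s}\oplus\OO(-2)^{\oplus q},\qquad s+q=g-2\geq1 .
\]
A summand $\OO(-e)$ with $e\leq c$ makes $\mu_c$ surjective, because it contributes the multiplication
\[
H^0(\OO(c-e))\otimes H^0(\OO(d-2+e))\lra H^0(\OO(c+d-2)).
\]
So we may assume that $a=1$ and $s=0$. Then $q\geq1$ and $n-2=2q$.

Since $\omega_W(3H)=\OO_W(H+(d-2)f)$, the bound in Lemma~\ref{reduction}, 2) equals $h^0(\omega_W(3H))$. Hence \eqref{I} holds. Put $U=F(2H)$ and suppose that $R_2^2\neq R_4$. By Lemma~\ref{criterion} there is a linear form $\xi\neq0$ on $H^0(\omega_W(3H))$ that vanishes on $\langle H^0(U),H^0(U)\rangle$.

\smallskip
\noindent\emph{Step 3: $\xi$ does not factor through the restriction to a line $\ell\in|H-bf|$.} By (F1), $h^1(K+b\Gamma)=b-1$. This is also the dimension of its summand $H^1(\omega_W(bf))$. So $H^1(U(-\ell))=H^1(F(H+bf))=0$, and $H^0(U)\to H^0(U|_\ell)$ is surjective.

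Moreover $H^1(U(-f))=0$ by \eqref{vanish}, and $H^2(U(-f-\ell))\cong H^0(F(-(b-1)f))^*=0$. Hence $H^1(U|_\ell(-1))=0$, so $U|_\ell$ is globally generated. The pairing on $U|_\ell$ is perfect with values in $\OO_\ell(b)$. It matches a summand $\OO(e)$ with a summand $\OO(b-e)$, both of nonnegative degree. So $\langle H^0(U),H^0(U)\rangle$ maps onto $H^0(\OO_\ell(b))$, which proves the claim.

If $b\geq2$, then $\mu_b$ is surjective. By Lemma~\ref{reduction}, 4), $\xi$ then vanishes on the multiples of $v$, contradicting the claim. So $W$ is the quadric, $\omega_W(3H)=\OO_W(H)$, and $\xi$ is a point of $\PP^3$. By the claim, $\xi\notin W$.

\smallskip
\noindent\emph{Step 4: the quadric.} Let $z\in H^0(H)$ define a general plane through $\xi$, which cuts $W$ in a smooth conic $C\cong\PP^1$. We have $H^0(F(f))=0$, and $H^1(F(f-H))\subset H^1(\Gamma-K)=0$ by \eqref{vanish} and duality. So $F(f)|_C$ has no sections, and the summands of $U|_C$ have degree at most $2$. By self--duality,
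\[
U|_C=\OO(2)^{\oplus r}\oplus\OO(1)^{\oplus m}\oplus\OO^{\oplus r},\qquad 2r+m=2q .
\]
Here $r=h^0(F(H)|_C)$ is the dimension of the kernel of multiplication by $z$ from $H^1(F)=H^1(\OO_X)$ to $H^1(F(H))=H^1(K)$.

View $\xi$ as an element of $H^0(\OO_{\PP^1}(2))^*=H^1(\OO_{\PP^1}(-4))$. The bilinear form $\xi\langle\ ,\ \rangle$ on $H^0(U|_C)$ corresponds to the multiplication by $\xi$
\[
H^0(U|_C)\lra H^1(U|_C(-4))\cong H^0(U|_C)^* .
\]
This map has rank $1$ on each summand $\OO(2)$ or $\OO$. It has rank $2$ on each $\OO(1)$, because $\xi\notin C$. So the form has rank $2r+2m$. The image of $H^0(U)$ is isotropic and has codimension at most $h^1(F(H))=q$. Hence $2r+2m\leq2q$, that is, $m=0$ and $r=q$. We conclude that every $z$ vanishing at $\xi$ annihilates $H^1(\OO_X)$.

On the other hand, the two rulings give exact sequences
\begin{gather*}
0\lra F(-f)\lra F^{\oplus2}\lra F(f)\lra0,\\
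0\lra F(f)\lra F(H)^{\oplus2}\lra F(2H-f)\lra0 .
\end{gather*}
Here $H^2(F(-f))\cong H^0(\cN(1))^*=0$ because $s=0$, and $H^1(F(2H-f))=0$ by \eqref{vanish}. So $H^0(K)\otimes H^1(\OO_X)\to H^1(K)$ is surjective. Therefore any $z_0\in H^0(K)$ that does not vanish at $\xi$ gives an isomorphism $H^1(\OO_X)\to H^1(K)$. By Serre duality, the alternating form $(\alpha,\beta)\mapsto z_0\,\alpha\cup\beta$ on $H^1(\OO_X)$ is nondegenerate, so $q$ is even.

The inequality $K^2\leq9\chi(\OO_X)$ reads $4q+4\leq9(5-q)$. So $q=2$ and $n=6$. Since the cup product on $H^1(\OO_X)$ is not zero, $\widetilde X$ has two holomorphic $1$--forms with nonzero wedge product. Thus $X$ has maximal Albanese dimension.
\end{proof}

We now show that the exception is genuine.

\begin{prop}\label{severi}
There exist canonical covers of the smooth quadric with $n=6$, $q=2$ and maximal Albanese dimension. For all of them $2K$ is very ample and is not normally generated.
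\end{prop}

\begin{proof}
Such a surface has $K^2=12=4\chi(\OO_X)$. By (F3) it is a double cover of an abelian surface $Y$, defined by an ample line bundle $L$ with $L^2=6$. Then $K$ is the pullback of $L$ and
\[
R_j=H^0(jL)\oplus t\,H^0((j-1)L),
\]
where $t\in R_1$ is anti--invariant. The covering involution preserves the smooth quadric $W$. So $W$ has an equation $t^2=Q(x_0,x_1,x_2)$, where the $x_i$ form a basis of $H^0(L)$. Since $|K|$ has no base points, neither has $|L|$.

Then $2L$ is very ample by Ohbuchi's theorem \cite[Theorem 4.5.5]{BL}. Thus the first summand of $R_2$ embeds $Y$, and the second generates the anti--invariant part of the structure sheaf of $X$. Hence $2K$ is very ample.

The anti--invariant part of $R_2^2$ is $t\,H^0(L)\,H^0(2L)$. The Koszul complex
\[
0\lra\OO_Y\lra L^{\oplus3}\lra(L^2)^{\oplus3}\lra L^3\lra0
\]
shows that $H^0(L)\otimes H^0(2L)\to H^0(3L)$ has cokernel $H^2(\OO_Y)\neq0$. So $R_2^2\neq R_4$.

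For existence, take a general $(1,3)$--polarized abelian surface $(Y,L)$. Then $|L|$ is base--point--free \cite[Section 10.1]{BL} and gives a finite map $Y\to\PP^2$ of degree $6$. For a general quadratic form $Q$, the double cover $t^2=Q(x_0,x_1,x_2)$ of $Y$ is smooth. Its canonical morphism is a base change of $Y\to\PP^2$, so it is a cover of degree $6$ of a smooth quadric.
\end{proof}

\section{The bicanonical morphism when $W$ is a cone or a plane}\label{cones}

\begin{nota}
In this section $W=\PP(1,1,d)$, which is a plane if $d=1$ and a cone if $d\geq2$. Let $T=\mathbf C[x,y,z]$, with weights $1,1,d$, and let $T'=\mathbf C[x,y]$. Let $D$ be the Weil divisor on $X$ defined by $x$. Then $dD\sim K$, $K\cdot D=n$ and $D^2=n/d$. Lemma~\ref{split} gives a decomposition of graded $T$--modules
\[
\cR=\bigoplus_jH^0(jD)=T\oplus M\oplus T\rho,\qquad\deg\rho=2d+2,
\]
with a pairing $M_i\otimes M_j\to T_{i+j-2d-2}$. We have $R_j=\cR_{jd}$, and $M_j=0$ for $j\leq d$.

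The module $M$ is reflexive, so it is locally free outside a finite subset of $\mathbf A^3$. By homogeneity it is locally free on $\mathbf A^3\setminus\{0\}$. The pairing is perfect there, since it is perfect in codimension $1$. We write $F(j)$ for the sheaf on $W$ associated to $M(j)$. It is a summand of $\varphi_*\OO_X(jD)$.
\end{nota}

\begin{theorem}\label{small}
If $n\leq4$, then $M\cong T(-d-1)^{\oplus(n-2)}$ and $X$ is regular. If $n=3$ or $4$ and $d\geq2$, then $\varphi_2$ is an embedding outside the fiber over the vertex, but it is not an embedding.
\end{theorem}

\begin{proof}
If $n=2$, then $M=0$. If $n=3$, then $M$ is reflexive of rank $1$, hence free. If $n=4$, the isotropic lines of the pairing form an \'etale double cover of $\mathbf A^3\setminus\{0\}$, which is trivial. The connected group $\mathbf C^*$ preserves both sheets, so $M$ is a sum of two graded reflexive modules of rank $1$, and again it is free. The generators of $M$ have degree $\geq d+1$, and by self--duality they have degree exactly $d+1$. So $\varphi_*\OO_X$ is a sum of sheaves $\OO_W(j)$, and $q=0$.

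Let $n\geq3$ and $d\geq2$. Then $R_2=T_{2d}\oplus T'_{d-1}M_{d+1}$. Away from the vertex these sections generate $(\OO_W\oplus F)(2H)$. Since the pairing is surjective, $\OO_W\oplus F$ generates the algebra $\varphi_*\OO_X$. So $\varphi_2$ is an embedding there.

The coordinate ring of the open set $\{z\neq0\}\subset X$ is $(\cR_z)_0$. Its subring $(T_z+(x,y)^{d-1}\cR_z)_0$ contains $R_2/z^2$ and does not contain $x^{d-2}\rho/z^3$. So $\varphi_2$ is not an embedding.
\end{proof}

\begin{theorem}\label{regcones}
Let $X$ be regular and $n\geq3$. Then $2K$ is normally generated unless $(n,d)$ is $(3,2)$, $(3,3)$ or $(4,2)$.
\end{theorem}

\begin{proof}
\emph{Step 1: generators of $M$.} We have $H^1(jD)=0$ for $j=0$ and for $j\geq d$, by regularity, duality and vanishing. Let $C=\{z=0\}\cong\PP^1$, and consider
\[
0\lra F(j-d)\overset{z}\lra F(j)\lra F(j)|_C\lra0 .
\]
For $j=d$ this shows that $F(d)|_C$ has no sections. By self--duality, $F|_C=\OO(-d-1)^{\oplus(n-2)}$, as in \cite[Lemma 2.3]{tams}. For $j\geq2d$ the map $M_j\to H^0(F(j)|_C)$ is surjective, so
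\[
M_j=T'_{j-2d}M_{2d}+zM_{j-d}.
\]
Thus $M$ is generated in degrees $d+1,\dots,2d$, and $M_{4d}=T_{2d}M_{2d}$, which is \eqref{I}. Suppose that $R_2^2\neq R_4$. By Lemma~\ref{criterion} there is a linear form $\xi\neq0$ on $T_{2d-2}$ that vanishes on $\langle M_{2d},M_{2d}\rangle$.

\smallskip
\noindent\emph{Step 2: $\xi$ vanishes on $T'_{2d-2}$.} We first check that $M_{d+1}\neq0$. For $d=1$ this follows from Step 1. For $d\geq2$, resolve the singularities of $X$ and the base points of the pencil spanned by $x$ and $y$. On the resulting surface $S$, a general member $G$ of the moving part is smooth, with $G^2=0$ and $K_S\cdot G\geq K\cdot D=n$. Since $q=0$,
\[
\dim\cR_{d+1}\geq h^0(K_S+G)=p_g+h^0(\omega_G)\geq p_g+1+n/2>d+4=\dim T_{d+1}.
\]
So there is $0\neq m\in M_{d+1}$.

Since $M_1=0$, the restriction of $m$ to $C$ is a nonzero section of the trivial bundle $F(d+1)|_C$. Since $M_{2d}\to H^0(F(2d)|_C)$ is surjective and $T_{d-1}=T'_{d-1}$, we get $\langle m,M_{2d}\rangle=T'_{d-1}$. Hence $\langle T'_{d-1}m,M_{2d}\rangle=T'_{2d-2}$, as claimed.

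Therefore $d\geq2$, and $\xi(zP)\neq0$ for some monomial $P\in T'_{d-2}$.

\smallskip
\noindent\emph{Step 3: a lower bound for $\dim M_{d+1}$.} The fiber $\overline M=M/(x,y,z-1)M$ has dimension $n-2$ and is graded by $\mathbf Z/d$. Its nondegenerate form pairs the degrees $j$ and $2-j$. By Step 1, $M_j$ maps onto the part of degree $j$ for $d+1\leq j\leq2d$.

Let $d+2\leq j\leq2d$ and put $j'=3d+2-j$, which lies in the same range. Write $P=P_1P_2$ with $\deg P_1=2d-j$ and $\deg P_2=2d-j'$. For $m\in M_j$ and $m'\in M_{j'}$ we have $\langle m,m'\rangle\in\lambda z+T'_d$, where $\lambda$ is the pairing of their classes in $\overline M$. By Step 2,
\[
0=\xi\langle P_1m,P_2m'\rangle=\lambda\,\xi(zP),
\]
so $\lambda=0$. By nondegeneracy, $\overline M$ is zero in all these degrees $j$. Thus $M_{d+1}$ maps onto $\overline M$, and $\dim M_{d+1}\geq n-2$.

\smallskip
\noindent\emph{Step 4: an upper bound.} Let $\widehat D$ be the round--up of the pullback of $D$ to $\widetilde X$. Then $\cR_{d+1}=H^0(K_{\widetilde X}+\widehat D)$. Also $\widehat D^2\leq D^2$, because the intersection form on exceptional curves is negative definite. Vanishing and Riemann--Roch give
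\[
d+4+\dim M_{d+1}=\dim\cR_{d+1}\leq d+3+\tfrac12\left(n+\tfrac nd\right).
\]
With Step 3 this yields $n-n/d\leq2$. For $n\geq3$ and $d\geq2$ the only solutions are the three listed pairs.
\end{proof}

\section{The degree of the bicanonical morphism}\label{degree}

\begin{prop}\label{genus2}
Suppose that $n\geq3$ and that $X$ has a genus $2$ fibration. Then $X$ is irregular and Theorem~\ref{main}, B) holds. Moreover $\varphi_2$ has degree $2$, unless $X$ is a product of two curves of genus $2$.
\end{prop}

\begin{proof}
Let $p:\widetilde X\to B$ be the fibration, $\gamma$ the genus of $B$, and $\cE=p_*\omega_{\widetilde X}$. Since $|K|$ is base--point--free, there is a morphism $\widetilde X\to\PP(\cE)$ of degree $2$ under which $\OO(1)$ pulls back to the canonical bundle. So $\cE$ is globally generated, $nd=K^2=2\deg\cE$, and $\varphi$ maps the fibers onto lines.

If $\gamma=0$, then $\deg\cE=p_g-2=d$ and $n=2$. So $\gamma\geq1$, the surface $X$ is irregular, and $p$ descends to $X$. Since $\varphi$ is finite, the images of the fibers have no common point. Hence $W$ is a plane or a smooth scroll.

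\smallskip
\noindent\emph{Planes.} By Riemann--Roch, $n/2=\deg\cE=2\gamma+1-h^1(\cE)$, and by (F1) this is at least $4\gamma-4$. So $\gamma\leq2$. By Theorem~\ref{small}, $n>4$. Thus $n=6$ if $\gamma=1$, and $n=8$ or $10$ if $\gamma=2$.

If $n=8$, then $\cE\otimes\omega_B^{-1}$ is polystable of degree $0$ and $h^1(\cE)=1$. So $\cE=\omega_B\oplus(\omega_B\otimes\eta)$ with $\eta$ nontrivial of degree $0$. This bundle is not globally generated, so $n\neq8$.

\smallskip
\noindent\emph{Scrolls.} A product of two curves of genus $2$ has $n=4$, so assume that $X$ is not one. Since $\varphi_2$ is not birational, Theorem~\ref{scrolls} and Proposition~\ref{severi} show that the fibration of Notation~\ref{scroll} has $g=2$. We may take it to be $p$. Then $\cE=\cV$ and $n=2k$. If $k\geq3$, the inequalities of Lemma~\ref{numerical} leave only
\[
(k,a,b,\gamma)=(3,1,1,2),\quad(4,1,1,3),\quad(3,2,2,4).
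\]
In the first two cases $h^1(A)=0$, so $q=\gamma$.

In the third case $X$ is a finite double cover of $\PP(\cV)=B\times\PP^1$, and $K$ is the pullback of $A^2\boxtimes\OO(1)$. The branch divisor then lies in $|(A^4\otimes\omega_B^{-2})\boxtimes\OO(6)|$, which forces $A^4\cong\omega_B^2$. Thus the pencil $A'=\omega_B\otimes A^{-1}$, of degree $3$, satisfies $A'^2\cong A^2$. Since $h^0(A^2)=3$, we have $H^0(A^2)=\mathrm{Sym}^2H^0(A)$. So the map defined by $|A'|$ factors through $\pi$, and $A'\cong A$. But then $A^2=\omega_B$ has four sections, a contradiction. This proves B).

\smallskip
\noindent\emph{The degree.} The degree of $\varphi_2$ is even and divides $n$. If $n=8$, then $A^2\boxtimes\OO(2)$ is very ample on $B\times\PP^1$, so the degree is $2$. If $n=4$, $6$ or $10$, the degree is $2$ or $n$.

Suppose it is $n$. Then all ratios of bicanonical sections are rational functions on $W$, so $H^0(F(2H))=0$. By \eqref{R2}, $(n-2)d=q\leq p_g=d+2$. This forces $n=4$. Then $W$ is not a plane, so $d=2$ and $p_g=q=4$. We conclude by (F5).
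\end{proof}

\begin{example}\label{examples}
Consider the following pairs $(B,\theta)$:
\begin{enumerate}
\item[(i)] $B$ has genus $2$ and $\theta$ is an even theta--characteristic;
\item[(ii)] $B$ is nonhyperelliptic of genus $3$ and $\theta$ has order $2$.
\end{enumerate}
In both cases $\theta^2$ is globally generated, and $A=\omega_B\otimes\theta$ is a complete base--point--free pencil, of degree $3$ and $4$ respectively. Let $X$ be the double cover of $B\times\PP^1$ defined by $\theta\boxtimes\OO(3)$ and a smooth member of $|\theta^2\boxtimes\OO(6)|$. Then $K$ is the pullback of $A\boxtimes\OO(1)$ and $p_g=4$. So $X$ is a canonical cover of the smooth quadric with a genus $2$ fibration, and $(n,q)=(6,2)$ or $(8,3)$. These surfaces are variants of Beauville's constructions \cite[Exemples 4.3, 4.4]{Be}.
\end{example}

\begin{proof}[Proof of Theorem~\ref{main}]
If $n=2$, then $\varphi_2$ has degree $2$ by \eqref{R2}. For a product of two curves of genus $2$ it clearly has degree $4$. The other covers with a genus $2$ fibration, and B), are settled by Proposition~\ref{genus2}. So let $n\geq3$ and assume that there is no genus $2$ fibration.

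If $W$ is the Veronese surface or a smooth scroll, then A) and C) follow from Theorems~\ref{veronese} and~\ref{scrolls} and Proposition~\ref{severi}. If $W$ is a plane or a cone and $X$ is regular, they follow from Theorems~\ref{small} and~\ref{regcones}. In the remaining case $X$ is irregular and only A) is claimed; it follows from (F4). The existence statements are Proposition~\ref{severi} and Example~\ref{examples}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{regular}]
If the canonical image is not of minimal degree, the canonical ring is generated in degree at most $2$ by \cite{Ci} and \cite[Theorem 3.9.3]{Gr}. Then $2K_X$ is normally generated. Otherwise Theorem~\ref{main} applies. By Proposition~\ref{genus2}, a regular cover with $n\geq3$ has no genus $2$ fibration, and symmetric squares and the surfaces in C2) are irregular.
\end{proof}

\begin{remark}\label{left}
The covers not treated in C) are irregular covers of a plane or a cone, and they have $n\geq5$.

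Their invariants are bounded. For a cone, write the pullback of a general ruling to $\widetilde X$ as $\widetilde D+Z$, where $\widetilde D$ is the strict transform, which is nef. Then $n/d=\widetilde D^2-Z^2$. If $Z=0$, this is a positive integer. Otherwise $Z$ is a nonzero vector of the dual of an $ADE$ lattice, so $-Z^2\geq1/2$. In both cases $d^2/2\leq nd=K^2\leq9(d+2)$, and therefore $p_g=d+2\leq21$.

The regularity hypothesis in C) cannot simply be removed. In the construction of Proposition~\ref{severi}, take $Q$ general of rank $2$. We obtain a sextuple cover of the quadric cone, with six nodes, and the same proof shows that $2K$ is very ample and not normally generated.

For the plane, take a general $(1,2)$--polarized abelian surface $(Y,L)$ and the double cover $X$ branched along a general member of $|2L|$. The branch curve avoids the four base points of $|L|$, so $X$ is a canonical cover of the plane with $n=8$. By A) and B), $\varphi_2$ is birational. But $R_2=H^0(2L)\oplus t\,H^0(L)$ does not separate the two points above a base point of $|L|$.
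\end{remark}

\end{document}
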